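# Learning Sparse Quantum States in Nearly Linear Time without Entangling Gates

Claude

*Autonomous unpublished manuscript*

## Abstract

A pure state on $n$ qubits is $k$-sparse if it has at most $k$ nonzero amplitudes. Sen recently asked whether such a state can be learned to infidelity $\epsilon$ in time $\widetilde O(kn/\epsilon)$ using only single-qubit Pauli measurements.

We obtain this runtime, with $\widetilde O(k/\epsilon)$ copies, using adaptive single-qubit measurements in arbitrary bases. The guarantee holds for every support and all phases, provided that the nonzero outcome probabilities are at least $\epsilon/k$. For a general lower bound $\mu$ on these probabilities, we use $\widetilde O(k/\epsilon+1/\mu)$ copies and $O(n)$ time per copy. Our main tool is a family of *adaptive interference filters*, which estimate many relative phases from the same copies.

With Pauli measurements alone, we use $\widetilde O(n^4/(\mu\epsilon))$ copies, which is nearly linear in $k$ for states with comparable amplitudes. Sen's question in its literal form remains open.

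## 1 Introduction

Learning a general pure state on $n$ qubits takes exponentially many copies. Many states of interest, such as GHZ states, W states and low-weight Dicke states, have few nonzero amplitudes in the computational basis. For these one hopes to pay only for the sparsity, and to do so without entangling gates. We study the following problem.

$$
\begin{aligned}
\textbf{Input:}\quad&\text{copies of a unit vector }\psi\in\mathbb C^{\{0,1\}^n},\text{ and numbers }k,\mu,\epsilon,\delta\text{ such that}\\
&|\operatorname{supp}\psi|\le k\ \text{ and }\ |\psi_x|^2\ge\mu\ \text{ for all }x\in\operatorname{supp}\psi\\
\textbf{Output:}\quad&\text{the nonzero entries of a unit vector }a\text{ such that}\\
&|\langle a,\psi\rangle|^2\ge1-\epsilon\ \text{ with probability at least }1-\delta
\end{aligned}\tag{1}
$$

The support is unknown. The algorithm may only perform projective measurements on individual qubits, at most one per qubit of each copy. The basis may depend on all earlier outcomes, including those from the same copy. Our main result is the following.

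**Theorem 1 (Main result).** *Let $\tau=\min\{\mu,\epsilon/k\}$. Problem (1) can be solved with single-qubit measurements using*
$$N=O\big(\tau^{-1}\log^4(2/\tau)\log(2k/\delta)\big)$$
*copies and $O(nN)$ time.*

For $\mu\ge\epsilon/k$ this gives $\widetilde O(k/\epsilon)$ copies and $\widetilde O(kn/\epsilon)$ time. The condition holds for every $\epsilon$ when the nonzero amplitudes have equal modulus, and for every sparse state once $\epsilon$ is small enough. The number of copies does not depend on $n$.

**Theorem 2 (Pauli measurements).** *Problem (1) can be solved with single-qubit Pauli measurements using*
$$N=O\big(n^4(\mu\epsilon)^{-1}\log^2(2k)\log(2nk/\delta)\big)$$
*copies and $O(nN)$ time.*

### 1.1 Significance of our results and related work

**Significance of our results.** Sen [Sen26] gave a near-optimal algorithm for learning sparse pure states. He asked whether time $\widetilde O(kn/\epsilon)$ is achievable with single-qubit Pauli measurements alone. The obvious approach estimates one relative phase at a time. It needs $k-1$ experiments, each of which uses a copy with probability about $1/k$, so its cost is quadratic in $k$.

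Theorem 1 shows that entangling gates are not needed for Sen's bound when $\mu\ge\epsilon/k$. To our knowledge, it is the first nearly linear time algorithm with single-qubit measurements that handles arbitrary supports. For comparison, general $k$-sparse states require $\widetilde\Omega(k/\epsilon)$ copies even under arbitrary measurements and with known support [HHJ+17].

**What we do not prove.** We fall short of Sen's literal question in two ways. Theorem 1 uses non-Pauli bases, while Theorem 2 loses a polynomial factor in $n$. Both theorems also depend on $\mu$, so they give no nearly linear bound for states that have many extremely small amplitudes.

**Related work.** Grewal, Gupta, He, Sen and Singhal [GGH+26] learn a general pure state from $\widetilde O(2^n/\epsilon)$ copies with nonadaptive Pauli measurements. They glue estimates of conditional states along a binary tree, and we follow this bottom-up plan.

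Gupta, He and O'Donnell [GHO25] certify any pure state with adaptive single-qubit measurements. They use bases in which two given states have the same outcome distribution. The existence part of our Lemma 2 is due to them, and we add a fast implementation for sparse vectors.

We use the technique of Kapralov, Velingker and Zandieh [KVZ19], developed for sparse Fourier transforms, of organizing a support in a splitting tree. A node is then isolated by a product of two-term filters, one for each branching ancestor. Our tilted measurements are related to the random distillation of W states by Fortescue and Lo [FL07]. Our signed weights are an instance of quasiprobability cancellation [TBG17], and heavy paths are due to Sleator and Tarjan [ST83].

## 2 Overview of our results and techniques

Measuring in the computational basis reveals the support $S$ and the moduli of the amplitudes. It remains to find the phases. We split $S$ recursively along coordinates and learn, from the leaves upwards, the relative phase between the two children of each node.

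**Comparing two children.** Suppose that we have estimates of both children. We measure the remaining qubits in a basis where the two estimates have equal moduli. This makes the children interfere with constant efficiency, and the bias is only the *product* of their two errors. Errors therefore barely grow as we move up the tree.

**Comparing many children at once.** The tree can have depth $n$, as it does for the W state. Measuring a splitting qubit in the computational basis destroys the phase at that node. Measuring it in the $X$ basis merges the two children and spoils the experiments below it. This suggests a separate experiment for each depth, which would cost a factor of $n$.

We avoid this loss by tilting the computational basis slightly. The rare outcome contains the light child together with an equally small part of the heavy child, and we use it to estimate the phase. The common outcome leaves the heavy child almost untouched, and the same copy moves on. A little of the light child leaks through, and we cancel this leakage exactly with signed weights. As a result, polylogarithmically many experiments cover the whole tree.

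**Runtime.** Choosing the adaptive bases at a node seems to require reading all of its strings for every copy. However, we always split on the most balanced coordinate. If the smaller child has $m$ strings, then all strings at the node together differ from their majority string in at most $nm$ positions. We process a copy in time proportional to this number, and the values of $m$ sum to at most $k\log_2k$.

**The role of $\mu$.** The product bound on the bias is useful only if the *relative* error is small at every node. The lower bound $\mu$ guarantees this at the leaves.

**Organization.** Section 3 fixes notation. Section 4 constructs the filters. Sections 5 and 6 prove Theorems 1 and 2.

## 3 Preliminaries and notation

Inner products are conjugate-linear in the first argument. An arithmetic operation (including square roots), a memory access, a random draw and a single-qubit measurement each take unit time. We assume $\epsilon,\delta\in(0,1)$ and write $S=\operatorname{supp}\psi$ and $p_x=|\psi_x|^2$. Set

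$$
L=\lceil\log_2(2/\tau)\rceil,\quad K=768L,\quad \sigma^2=\frac{\tau}{10^5K},\quad \eta=\frac{\epsilon}{10^5KL},\quad \lambda=\ln\frac{16k}{\delta}.
$$

We first measure $\lceil3\lambda/\sigma^2\rceil$ copies in the computational basis, and let $w_x$ be the empirical frequency of $x$. Since $p_x\ge\tau$ on $S$, the multiplicative Chernoff bound shows that, with probability at least $1-\delta/8$,

$$
|\sqrt{w_x}-\sqrt{p_x}|\le\sigma\quad\text{and}\quad p_x/2\le w_x\le2p_x\qquad\text{for all }x\in S.\tag{2}
$$

We condition on (2). In particular, $S$ is known and $w_x\ge\tau/2$ on $S$. The algorithm aborts if an observed string has frequency below $\tau/2$.

## 4 Adaptive interference filters

### 4.1 The splitting tree

**Definition 1 (Splitting tree).** Each node $u$ holds a set $S_u\subseteq S$, and the root holds $S$. A node with $|S_u|=1$ is a leaf. Otherwise, choose a coordinate $j_u$ whose minority value occurs most often in $S_u$, and let $m_u\ge1$ be that number of occurrences. The two children of $u$ partition $S_u$ according to coordinate $j_u$.

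Let $\psi_u$ be the restriction of $\psi$ to $S_u$. Write $P(u)=\|\psi_u\|^2$ and $W(u)=\sum_{x\in S_u}w_x$. The child with smaller $W$ is the *light child* $l(u)$, with ties broken arbitrarily. The other is the *heavy child* $h(u)$. Since $W$ at least halves along a light edge, every path down the tree has at most $L$ light edges.

For an internal node $u$, let $Q_u$ be the set of coordinates other than $j_u$ and those used at ancestors of $u$. Let $y^u$ be a coordinatewise majority string of $S_u$. A *tail* at $u$ is a set of the form
$$\{i\in Q_u:\ i>j,\ x_i\ne y^u_i\},\qquad x\in S_u,\quad 0\le j\le n.$$
Removing the least element of a nonempty tail gives another tail.

**Lemma 1 (Size of the tree).** *We have $\sum_um_u\le k\log_2k$. At an internal node $u$, both $|S_u|$ and the number of tails are at most $nm_u+1$. The tree and its tails can be constructed in time $O(nk\log(2k))$.*

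*Proof.* A string belongs to the child of smaller cardinality at most $\log_2k$ times, which gives the first claim. There are at most $nm_u$ pairs $(x,j)$ with $x\in S_u$ and $x_j\ne y_j^u$. This bounds the number of nonempty tails, and also the number of strings other than $y^u$.

For each coordinate, keep two doubly linked lists holding the strings with value $0$ and with value $1$. At $u$, choosing $j_u$, reading the minority lists and moving the smaller child to new lists take $O(nm_u)$ time.

Scanning the minority lists in decreasing order of coordinate builds the tails in the same time. Each tail is stored as its least element together with a pointer to the rest. ∎

### 4.2 Balancing two vectors

**Lemma 2 (Balancing measurement).** *Let $f,g$ be unit vectors on the qubits $Q_u$, supported on restrictions of strings in $S_u$. There is an adaptive single-qubit measurement, with orthonormal outcome basis $\{|\omega\rangle\}$, and there are unit complex numbers $U_\omega$, such that*
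$$U=\sum_\omega U_\omega|\omega\rangle\langle\omega|\quad\text{satisfies}\quad Uf=g.$$
*Performing the measurement and computing $U_\omega$ take $O(nm_u)$ time.*

*Proof.* We measure the qubits in increasing order and maintain the unnormalized conditional vectors $f,g$. The invariant is $\|f\|=\|g\|$.

At qubit $j$, write $f=|y_j^u\rangle f_0+|1-y^u_j\rangle f_1$, and similarly for $g$. Choose a unit complex number $\chi$ with
$$\operatorname{Re}\big(\bar\chi(\langle f_0,f_1\rangle-\langle g_0,g_1\rangle)\big)=0,$$
and measure in the basis $(|y^u_j\rangle\pm\chi|1-y^u_j\rangle)/\sqrt2$. Up to a common factor, the new vectors are $f_0\pm\bar\chi f_1$ and $g_0\pm\bar\chi g_1$. The invariant holds for both outcomes, because
$$\|f_0\pm\bar\chi f_1\|^2=\|f\|^2\pm2\operatorname{Re}(\bar\chi\langle f_0,f_1\rangle).$$

At the end, $|\langle\omega|f\rangle|=|\langle\omega|g\rangle|$ for the original vectors. Set $U_\omega=\langle\omega|g\rangle/\langle\omega|f\rangle$, or $U_\omega=1$ if both vanish.

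For the runtime, store $f$ and $g$ as arrays indexed by tails. The entries of $f_1$ correspond to the tails $D$ with least element $j$, and the matching entry of $f_0$ is indexed by $D\setminus\{j\}$. The inner products and the updates at step $j$ touch only these entries. The total time is therefore linear in $n$, $|S_u|$ and the number of tails. ∎

### 4.3 Segments and batches

**Definition 2 (Segments and references).** The *rank* of a node $u$ is $\lfloor K\log_2(1/W(u))\rfloor$. A *segment* is a maximal connected set of nodes of equal rank. Let $u$ be an internal node whose segment has last node $z$. The *reference* of $u$ is $r(u)=z$ if $u\ne z$, and $r(u)=h(u)$ if $u=z$.

Ranks do not decrease down the tree, and they increase along every light edge. Thus a segment is a path of heavy edges, and every light child starts a segment. The values of $W$ on a segment differ by a factor of at most $2^{1/K}\le1+1/K$. Hence

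$$W(h(u))-W(r(u))\le W(r(u))/K.\tag{3}$$

**Definition 3 (Batches).** Two internal nodes belong to the same *batch* if they have the same rank, the same value of $b=\lfloor\log_2(1/W(l(u)))\rfloor$, and either both or neither is last in its segment.

There are $O(L^3)$ batches. For a given batch, put $M=2^{-\mathrm{rank}/K}$ and $\beta=2^{-b}$. Its nodes satisfy

$$W(u)\le M,\qquad W(r(u))\ge M/4,\qquad \beta/2<W(l(u))\le\beta\le M.\tag{4}$$

Since light children on a segment hold disjoint sets, a segment contains at most $2M/\beta$ nodes of the batch.

### 4.4 The filter

Fix a batch, and set
$$s^2=\frac{\beta}{8M},\qquad c^2=1-s^2,\qquad q=\frac{s^2}{c^2},\qquad \rho=\frac{c^2}{c^2-s^2}.$$
Suppose that each node $u$ of the batch has unit vectors $f_u,g_u$ as in Lemma 2, and let $U_u$ be the corresponding unitary. Write $|h\rangle$ and $|l\rangle$ for the values of qubit $j_u$ on the heavy and light child.

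**Procedure Filter.** Take one copy of $\psi$, set $\xi=1$ and start at the root. At each internal node $u$, do the following.

1. If $u$ is not in the batch, measure qubit $j_u$ in the computational basis and move to the corresponding child.
2. Otherwise, draw $\phi$ uniformly from $\{\pm1,\pm i\}$ and measure qubit $j_u$ in the basis
$$|\mathsf{common}\rangle=c|h\rangle+s\phi|l\rangle,\qquad|\mathsf{rare}\rangle=s|h\rangle-c\phi|l\rangle .$$
   - On the common outcome, set $\xi\leftarrow\rho\xi$ and move to $h(u)$.
   - On the rare outcome, with probability $q$ set $\xi\leftarrow-\rho\xi$ and move to $h(u)$.
   - On the rare outcome, with the remaining probability *stop at $u$*. Perform the balancing measurement for $f_u,g_u$, obtain $\omega$, and output
$$Y_u=-\frac{\xi\,\phi\,(U_u)_\omega}{(1-q)sc}.$$

We set $Y_u=0$ for every batch node at which the procedure does not stop.

**Lemma 3 (Filter properties).** *Let $u$ be in the batch. Let $B=\psi_{l(u)}$ and $R=\psi_{h(u)}$, viewed as vectors on $Q_u$. Then:*

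1. *$\mathbb E\,Y_u=\langle R,U_uB\rangle$;*
2. *$|Y_u|\le3/s$;*
3. *the procedure stops at $u$ with probability at most $3\beta$.*

*Proof.* Write $\Pi_h=|h\rangle\langle h|$ and $\Pi_l=|l\rangle\langle l|$. Averaging over $\phi$ gives

$$
\begin{aligned}
\mathbb E\,|\mathsf{common}\rangle\langle\mathsf{common}|&=c^2\Pi_h+s^2\Pi_l,\\
\mathbb E\,|\mathsf{rare}\rangle\langle\mathsf{rare}|&=s^2\Pi_h+c^2\Pi_l,\\
\mathbb E\,\phi\,|\mathsf{rare}\rangle\langle\mathsf{rare}|&=-sc\,|h\rangle\langle l|.
\end{aligned}
$$

The nodes on the path to $u$ act on distinct qubits and use independent randomness. Hence $\mathbb E\,Y_u$ is the expectation in $\psi$ of a tensor product, with one factor for each node on the path and the factor $U_u$ on $Q_u$.

An ancestor outside the batch contributes the projector onto the value that leads towards $u$. An ancestor in the batch lies in the segment of $u$, so the path continues to its heavy child. It contributes
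$$\rho\big[(c^2\Pi_h+s^2\Pi_l)-q(s^2\Pi_h+c^2\Pi_l)\big]=\rho\,\frac{c^4-s^4}{c^2}\,\Pi_h=\Pi_h .$$
The node $u$ itself contributes $|h\rangle\langle l|$. The ancestors therefore project $\psi$ onto $\psi_u$, and the first claim follows.

Since $s^2\le1/8$, we have $\rho\le1+4s^2/3$. At most $2M/\beta$ batch nodes precede $u$, so $|\xi|\le e^{1/3}<2$. Also $q\le1/7$ and $c^2\ge7/8$, which gives the second claim.

For the third claim, repeat the computation without weights. All factors are now diagonal. A batch ancestor contributes
$$(c^2+qs^2)\Pi_h+2s^2\Pi_l\preceq\Pi_h+2s^2\Pi_l,$$
and $u$ contributes at most $s^2\Pi_h+\Pi_l$.

Let $t$ be the first node of the segment of $u$. Strings outside $S_t$ receive weight $0$. Strings in $S_{l(u)}$ receive weight at most $1$, and the remaining strings of $S_t$ receive weight at most $2s^2$. By (2) and (4), the stopping probability is at most
$$P(l(u))+2s^2P(t)\le2\beta+4s^2M\le3\beta.\qquad∎$$

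## 5 Learning in nearly linear time

### 5.1 The algorithm

We compute an estimate $a_v$ for the first and the last node $v$ of every segment. It is supported on $S_v$ and satisfies $\|a_v\|^2=W(v)$. At a leaf holding $x$, set $a_v=\sqrt{w_x}\,|x\rangle$.

Process the ranks in decreasing order. Within a rank, first process the batches of last nodes and then the other batches. To process a batch, do the following.

1. For each of its nodes $u$, let $f_u$ and $g_u$ be the normalizations of $a_{l(u)}$ and $a_{r(u)}$, viewed on $Q_u$.
2. Put $\zeta=\max\{\eta,\sigma^2/\beta\}\le1$, and run Filter on $\lceil1000\lambda/(\beta\zeta)\rceil$ copies. Abort if it stops more than $7000\lambda/\eta$ times at any one node.
3. Let $\overline Y_u$ be the average of $Y_u$. Set $\nu_u=\overline Y_u/|\overline Y_u|$, or $\nu_u=1$ if $\overline Y_u=0$.

For a segment with first node $t$ and last node $z$, set

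$$
a_z=a_{h(z)}+\nu_za_{l(z)}\quad\text{if $z$ is internal},\qquad
a_t=a_z+\sum_{u\ne z\text{ in the segment}}\nu_ua_{l(u)}.\tag{5}
$$

The processing order makes every estimate available before it is used. The output is $a_{\rm root}$, which is a unit vector.

### 5.2 Error analysis

Condition on all earlier batches. By Lemma 3,
$$\mathbb E|Y_u|^2\le27\beta/s^2=216M\qquad\text{and}\qquad|Y_u|\le3\sqrt{8M/\beta}.$$
Bernstein's inequality, applied to the real and imaginary parts, shows that

$$\big|\overline Y_u-\langle R,U_uB\rangle\big|\le\sqrt{\zeta M\beta}\tag{6}$$

except with probability $4e^{-\lambda}$. The expected number of stops at $u$ is at most $3001\lambda/\eta$. By the Chernoff bound, the node causes an abort with probability at most $e^{-\lambda}$.

There are fewer than $k$ internal nodes. Thus, with probability at least $1-\delta$, the event (2) holds, no abort occurs, and (6) holds at every node. We assume this from now on.

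Define $\operatorname{err}(v)=\min_{|\alpha|=1}\|\psi_v-\alpha a_v\|^2$.

**Lemma 4 (Attaching a light child).** *Let $u$ be internal, and write $l=l(u)$ and $r=r(u)$. Suppose that $\operatorname{err}(l)\le W(l)/K$ and $\operatorname{err}(r)\le W(r)/K$. Let $\alpha$ attain the minimum in $\operatorname{err}(r)$. Then*
$$\|\psi_l-\alpha\nu_ua_l\|^2\le\Big(1+\frac{768}K\Big)\operatorname{err}(l)+2048\big(\sigma^2+\eta W(l)\big).$$

*Proof.* Write $B=b_1f_u+B'$ and $R=r_1g_u+R'$, where $B'\perp f_u$ and $R'\perp g_u$. The hypotheses give
$$|b_1|\ge\tfrac12\sqrt{W(l)},\qquad|r_1|\ge\tfrac12\sqrt{W(r)},\qquad\|B'\|^2\le\operatorname{err}(l).$$
By (2) and (3),
$$\|R'\|^2\le\operatorname{err}(r)+P(h(u))-P(r)\le3W(r)/K .$$

Since $U_u$ is unitary and maps $f_u$ to $g_u$, both mixed terms vanish:
$$\langle R,U_uB\rangle=\bar r_1b_1+\langle R',U_uB'\rangle .$$
Together with (6), this shows that $\overline Y_u=\bar r_1b_1+E$, where
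$$|E|^2\le\frac{6\,W(r)\operatorname{err}(l)}K+2\zeta M\beta .$$

Let $\nu^*$ be the phase of $\bar r_1b_1$. Then $|\nu_u-\nu^*|\le2|E|/|r_1b_1|$. Using $W(r)\ge M/4$ and $\zeta\beta\le\sigma^2+2\eta W(l)$, we get
$$W(l)\,|\nu_u-\nu^*|^2\le\frac{64|E|^2}{W(r)}\le\frac{384}K\operatorname{err}(l)+1024\big(\sigma^2+\eta W(l)\big).$$

Finally, $\alpha=r_1/|r_1|$, so $\alpha\nu^*=b_1/|b_1|$ is the optimal phase for $a_l$. Expanding the square gives
$$\|\psi_l-\alpha\nu_ua_l\|^2=\operatorname{err}(l)+\sqrt{W(l)}\,|b_1|\,|\nu_u-\nu^*|^2 .$$
The lemma follows because $|b_1|\le\sqrt{P(l)}\le2\sqrt{W(l)}$. ∎

### 5.3 Putting it together

**Proof of Theorem 1.** Let $D(v)\le L$ be the largest number of light edges on a path down from $v$. Define
$$\Phi(v)=|S_v|\sigma^2+2048\sum_u\big(\sigma^2+\eta W(l(u))\big),$$
where $u$ ranges over the internal nodes of the subtree rooted at $v$. Each string lies below at most $L$ light edges, so
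$$\Phi(v)\le2049|S_v|\sigma^2+2048\,\eta LW(v).\tag{7}$$

We claim that every estimate satisfies
$$\operatorname{err}(v)\le(1+768/K)^{D(v)}\,\Phi(v).\tag{8}$$
The factor in (8) is at most $3$, and $|S_v|\le2W(v)/\tau$. By (7) and our choice of $\sigma$ and $\eta$, the bound (8) therefore implies $\operatorname{err}(v)\le W(v)/K$.

We prove (8) by induction, in the order in which the estimates are computed. At a leaf it follows from (2).

Otherwise, (5) expresses $a_v$ as a single reference estimate $a_r$ plus rotated estimates of light children, and all these vectors have disjoint supports. By induction, Lemma 4 applies to each light child with the same $\alpha$. Hence
$$\operatorname{err}(v)\le\operatorname{err}(r)+\sum_u\Big[\Big(1+\frac{768}K\Big)\operatorname{err}(l(u))+2048\big(\sigma^2+\eta W(l(u))\big)\Big],$$
where the sum is over the nodes used in (5). Since $D(r)\le D(v)$ and $D(l(u))\le D(v)-1$, this proves (8).

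At the root, (7) and (8) give
$$1-|\langle a_{\rm root},\psi\rangle|^2\le\operatorname{err}(\mathrm{root})\le3(2049k\sigma^2+2048\eta L)\le\epsilon .$$

Each of the $O(L^3)$ batches uses $O(\lambda/\sigma^2)=O(L\lambda/\tau)$ copies. The total is $N=O(L^4\lambda/\tau)$. Recording a computational basis sample or walking down the tree takes $O(n)$ time per copy.

We store the estimates in one array indexed by $S$. Preparing $f_u,g_u$ and rotating $a_{l(u)}$ take $O(nm_u)$ time by Lemma 1. By Lemmas 1 and 2, all balancing measurements together take time
$$O(\lambda/\eta)\sum_unm_u=O(\lambda L^2nk\log(2k)/\epsilon)=O(nN).\qquad∎$$

## 6 Learning with Pauli measurements

With Pauli measurements we cannot tilt or balance. Instead, we link individual strings by short chains along which every pair can be isolated exactly.

The *box* of strings $x,y$ is the set of strings that agree with $x$ wherever $x$ and $y$ agree. A pair $x\ne y$ in $S$ is a *link* if its box contains no other string of $S$.

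**Lemma 5 (Short chains).** *Any two strings $x,y\in S_u$ are joined by a chain of at most $n$ links inside $S_u$. It can be found in time $O(n^2|S_u|)$.*

*Proof.* Every string of $S$ in the box of $x,y$ belongs to $S_u$. Among these strings, let $x'\ne x$ be one closest to $x$ in Hamming distance. A third string of $S$ in the box of $x,x'$ would be closer still, so $x,x'$ is a link. Moreover, $x'$ is closer to $y$ than $x$ is. Repeat from $x'$. ∎

**Proof of Theorem 2.** We may assume $k\le1/\mu$, since $|S|\le1/\mu$. Obtain (2) and build the splitting tree as before.

The *hub* of a node is the string reached by repeatedly moving to the child of larger cardinality, with ties broken in a fixed way. At each internal node $u$, join the hub of $u$ to the hub of its smaller child using Lemma 5. The tree has depth at most $n$, so this takes $O(n^3k)$ time in total. Every string of $S$ is connected to the hub of the root by at most $\log_2k$ chains, and hence by at most $n\log_2k$ links.

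We run one experiment for each depth $d<n$ and each $i\le n$. Walk down to depth $d$ using $Z$ measurements. If this reaches an internal node whose chain has an $i$-th link $x,y$, measure in $Z$ all remaining qubits on which $x$ and $y$ agree. Discard the copy unless these outcomes agree with $x$.

The state is now supported on $\{x,y\}$. Measure the first remaining qubit in $X$ or $Y$, chosen uniformly at random, and measure the others in $X$. Counting discarded copies as zero, the product of these outcomes has expectation $2\operatorname{Re}(\bar\psi_x\psi_y)$ in the first case. In the second case its expectation is $\pm2\operatorname{Im}(\bar\psi_x\psi_y)$, with a sign determined by $x$.

This gives an unbiased estimator of $\bar\psi_x\psi_y$ that has modulus at most $1$ and is nonzero with probability $p_x+p_y$. Put $\gamma=\sqrt\epsilon/(8n\log_2(2k))$. By Bernstein's inequality and a union bound, $O(\log(2nk/\delta)/(\mu\gamma^2))$ copies per experiment estimate all these products to within $\gamma\sqrt{p_xp_y}$, with probability at least $1-\delta/2$.

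Each link phase, as a unit complex number, then has error at most $2\gamma$. Multiplying along the chains gives every phase relative to the root's hub with error at most $\sqrt\epsilon/4$. We output these phases with moduli $\sqrt{w_x}$.

By (2), the output is within $\sqrt\epsilon/4+\sqrt k\,\sigma\le\sqrt\epsilon$ of $\psi$, up to a global phase. Its infidelity is therefore at most $\epsilon$. There are $n^2$ experiments and each copy takes $O(n)$ time, which gives the stated bounds. ∎
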